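# Fatou representations under model uncertainty: supports, completeness and medial limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebrich, Maggis and Svindland characterised the robust models in which convex risk measures with the Fatou property have a dual representation, assuming that the quasi-sure space $L^\infty$ is a dual space. We remove this assumption. The exact condition is their class (S) alone, and Dedekind completeness is not needed. We then characterise the models in which *all* convex functionals with the Fatou property have a dual representation. Here completeness is necessary but, consistently, not sufficient. For Brownian motion with unknown constant volatility the statement is equivalent to the existence of a medial limit, so it is independent of ZFC. Finally, completeness implies class (S) if and only if Banach's measure problem has no solution.

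## 1. Known and new results

### Setting

Let $\mathcal P$ be a nonempty set of probability measures on $(\Omega,\mathcal F)$. An event is *polar* if it is null for every $P\in\mathcal P$. Let $L$ be the Banach lattice of bounded measurable functions modulo polar events. Let $ca$ be the space of finite signed measures vanishing on polar events. We write $\mu(X)=\int X\,d\mu$.

Following [LMS], $\mu\in ca$ is *supported* if $|\mu|$ is carried by an event, its *support*, all of whose $|\mu|$-null subevents are polar. The supported measures form the space $sca$, which is the order continuous dual of $L$ [LMS, Proposition B.3]. The model is of *class (S)* if every nonpolar event is charged by a supported probability, or equivalently if $sca$ separates the points of $L$. Put $\sigma=\sigma(L,sca)$. "Complete" always means Dedekind complete.

A set $C\subset L$ is *order closed* if it contains the limits of its order convergent nets. Equivalently, $X\in C$ whenever there is a downward directed $D\subset L_+$ with $\inf D=0$ such that
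$$\text{for every } d\in D \text{ there is } Y\in C \text{ with } |Y-X|\le d.\tag{1}$$
A functional $\rho$ has the *Fatou property* if $\rho(X)\le\liminf\rho(X_\alpha)$ for every net $X_\alpha$ order converging to $X$. Its sublevel sets are then order closed. As in [LMS], nets are used, since the sequential property is known to be insufficient [MMS].

A *convex risk measure* is a convex increasing $\rho:L\to\mathbb R$ with $\rho(X+m)=\rho(X)+m$ for $m\in\mathbb R$. It is *representable over* $M\subset ca$ if, for some $(-\infty,\infty]$-valued $\alpha$,
$$\rho(X)=\sup\{Q(X)-\alpha(Q):Q\in M\text{ a probability}\},\qquad X\in L.$$

### Previous results

For dominated $\mathcal P$, order closed convex sets are weak\* closed (Grothendieck's lemma). This gives Delbaen's representation theorem [De]. For general $\mathcal P$, the following is proved in [LMS].

* Class (S) holds if and only if all order closed convex **solid** sets are $\sigma$-closed (Corollary 4.4, extending [GM]).
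* **Suppose $L$ is the dual of a normed space.** If the Fatou property of convex risk measures is equivalent to a dual representation over that space, then the model is of class (S) and complete. Conversely, in complete models of class (S) it is equivalent to representability over $sca$ (Theorems 5.3 and 5.12).
* **Suppose $L$ is complete.** Then the Fatou property is equivalent to representability over $ca$ if and only if $L=ca^*$ (Corollary 5.13).
* If Banach's measure problem has no solution, then completeness implies class (S) (Lemma 5.16).

Later work treats individual sets and functions through the additional hypothesis of $\mathcal P$-sensitivity [LS1, LS2], or enlarges $\mathcal F$ to make $L$ a dual space [KK].

For Banach lattices, the question of when order closed convex sets are closed for the order continuous dual is Problem 1.2 of [TL]. The characterisation given there assumes a strictly positive order continuous functional, which for $L$ means domination. The Krein–Šmulian criterion of [TL] assumes completeness. The order topology of non-$\sigma$-finite $L^\infty$ spaces is studied in [ACW], where it is noted that this case is not fully understood.

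### New results

**Theorem A.** *For an arbitrary model the following are equivalent.*

1. *The model is of class (S).*
2. *Every order closed convex $C\subset L$ with $C-L_+\subset C$ is $\sigma$-closed.*
3. *A convex risk measure has the Fatou property if and only if it is representable over $sca$.*

*Moreover, the Fatou property is equivalent to representability over $ca$ for all convex risk measures if and only if $ca=sca$.*

The introduction of [LMS] summarises its result as "Fatou representation $\iff$ class (S) and completeness". Without the standing duality assumption this equivalence is false; examples are given in Section 3. What completeness does characterise is the tool used in the classical proof.

**Theorem B.** *Let the model be of class (S). Then $L$ is complete if and only if $\sigma$ has the Krein–Šmulian property: every convex set whose intersections with all balls $\{\|X\|\le r\}$ are $\sigma$-closed is itself $\sigma$-closed.*

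Next consider the full Grothendieck lemma:

**(G)** Every order closed convex subset of $L$ is $\sigma$-closed.

By the Fenchel–Moreau theorem, (G) says that every proper convex functional with the Fatou property is a supremum of functionals $\mu(\cdot)-c$ with $\mu\in sca$ and $c\in\mathbb R$.

Let $K=[-1,1]^{\mathbb N}$. A *medial limit* is a linear functional $m$ on $\ell^\infty$ with $\liminf\le m\le\limsup$ that is universally measurable on $K$ and satisfies
$$\int m\,d\nu=m\Big(\big(\textstyle\int x_n\,d\nu\big)_n\Big)\tag{2}$$
for every Borel probability $\nu$ on $K$. Medial limits exist under the continuum hypothesis (Mokobodzki, see [Me]). It is consistent with ZFC that none exists (Larson [La]). They have been used as a sufficient tool in robust finance, for example in [Nu].

In Section 5 we define a principle $\mathrm{Med}(\kappa)$, a form of the existence of medial limits for $\kappa$ measures at a time. It is true for $\kappa\le\aleph_1$. For $\kappa\ge2^{\aleph_0}$ it is equivalent to the existence of a medial limit. A model of class (S) decomposes into atoms and atomless probability spaces (Section 2). Let $\kappa(\mathcal P)$ be the number of atomless pieces in any fixed such decomposition.

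**Theorem C.** *An arbitrary model satisfies (G) if and only if it is of class (S), $L$ is complete, and $\mathrm{Med}(\kappa(\mathcal P))$ holds.*

**Corollary D.** *The following are equivalent, and hence independent of ZFC.*

1. *A medial limit exists.*
2. *Every complete model of class (S) satisfies (G).*
3. *(G) holds when $\Omega=C[0,1]$, $\mathcal P$ consists of the laws $P_v$ of $vW$ for $v\in[1,2]$ and a Brownian motion $W$, and $\mathcal F$ is the intersection of the $P_v$-completions of the Borel sets.*

Banach's measure problem *has a solution* if some set carries a countably additive probability that is defined on all subsets and vanishes on singletons. Our last result is the converse of the implication from [LMS, Lemma 5.16] quoted above.

**Theorem E.** *If Banach's measure problem has a solution, there is a model in which $L$ is complete and $sca=\{0\}$. Hence "completeness implies class (S)" is equivalent to the nonexistence of a solution.*

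## 2. Coordinates

Assume class (S). By [LMS, Lemma 3.7] there is a family $(Q_\gamma)_{\gamma\in\Gamma}$ of supported probabilities that has the same polar events as $\mathcal P$ and whose supports are pairwise disjoint up to polar events.

Conditioning on an event preserves supportedness. By splitting each $Q_\gamma$ into its atoms and its atomless part, we may assume that each is either $\{0,1\}$-valued or atomless. The number of atomless $Q_\gamma$ is $\kappa(\mathcal P)$. Put
$$E=\Big(\bigoplus_\gamma L^1(Q_\gamma)\Big)_{\ell^1},\qquad \widehat L=E^*=\Big(\bigoplus_\gamma L^\infty(Q_\gamma)\Big)_{\ell^\infty}.$$
We regard $L$ as a closed unital subalgebra and sublattice of $\widehat L$. For $G\subset\Gamma$, let $e_G\in\widehat L$ have coordinates $1$ on $G$ and $0$ elsewhere.

The letter $F$ always denotes a finite subset of $\Gamma$. Then $e_F\in L$ and $e_F\widehat L=e_FL=L^\infty(Q_F)$, where $Q_F=\sum_{\gamma\in F}Q_\gamma$. The following facts are essentially in [LMS].

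**Lemma 1.**

(a) *A downward directed $D\subset L_+$ has infimum $0$ if and only if $\inf_{d\in D}Q_\gamma(d)=0$ for all $\gamma$. In particular $1-e_F\downarrow0$.*

(b) *$sca=E$. Thus $\sigma$ is the restriction to $L$ of the weak\* topology of $\widehat L$.*

(c) *$L$ is complete if and only if $L=\widehat L$.*

*Proof.* (a) Necessity is the order continuity of $Q_\gamma$. For sufficiency, any lower bound $Y$ of $D$ has $Q_\gamma(Y^+)=0$ for all $\gamma$.

(b) If $\mu\in sca$, then $|\mu|(1-e_F)\to0$, and $e_F\mu\ll Q_F$ by the definition of a support. Hence $\mu\in E$. Conversely, $(f_\gamma)\in E$ has countably many nonzero coordinates. The union of the sets $\{f_\gamma\ne0\}$, each taken inside the support of $Q_\gamma$, is a support for it.

(c) The space $\widehat L$ is complete. Suppose $L$ is complete and $Z\in\widehat L_+$, and let $X=\sup_F e_FZ$ in $L$. Each $e_FZ+\|Z\|(1-e_F)$ is an upper bound in $L$ for this family. So $e_FX=e_FZ$ for all $F$, and $Z=X\in L$. ∎

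## 3. Proof of Theorem A

**1 ⇒ 2.** We extend $C$ from below to $\widehat L$ and apply Grothendieck's argument there. Put
$$\widehat C=\{Z\in\widehat L:\ \text{every }X\in L\text{ with }X\le Z\text{ belongs to }C\}.$$
Then $\widehat C\cap L=C$. Fix $r>0$. We claim that, for $\|Z\|\le r$,
$$Z\in\widehat C\iff Z_F:=e_FZ-r(1-e_F)\in C\ \text{ for all }F.\tag{3}$$
The forward implication holds because $Z_F\in L$ and $Z_F\le Z$. Conversely, let $X\in L$ with $X\le Z$. Then $X\wedge Z_F\in C$ and
$$|X-X\wedge Z_F|\le(\|X\|+r)(1-e_F).$$
Order closedness gives $X\in C$, which proves (3).

The set
$$C_F=\{Y\in e_FL:\ \|Y\|\le r,\ Y-r(1-e_F)\in C\}$$
is convex. It is closed under $Q_F$-a.e. convergence of sequences, since bounded a.e. convergent sequences in $e_FL$ order converge in $L$. So $C_F$ is norm closed, hence weakly closed, in $L^1(Q_F)$. It is therefore weak\* closed in $L^\infty(Q_F)$.

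By (3),
$$\widehat C\cap\{\|Z\|\le r\}=\bigcap_F\{Z:\|Z\|\le r,\ e_FZ\in C_F\}$$
is convex and weak\* closed for every $r$. Thus $\widehat C$ is convex, and it is weak\* closed by the Krein–Šmulian theorem in $E^*$. By Lemma 1(b), $C$ is $\sigma$-closed.

**1 ⇒ 3.** If $\rho$ has the Fatou property, its sublevel sets are $\sigma$-closed by the previous step. The Fenchel–Moreau theorem gives $\rho=\sup_{\mu\in sca}(\mu-\rho^*(\mu))$. Testing on constants and on multiples of negative indicators shows that $\rho^*(\mu)<\infty$ forces $\mu(1)=1$ and $\mu\ge0$. Conversely, a supremum of order continuous affine functionals has the Fatou property.

**2 ⇒ 1 and 3 ⇒ 1.** Suppose a nonpolar event $N$ is null for all supported measures. Then $1_N$ lies in the $\sigma$-closure of the order closed set $-L_+$, so 2 fails. The risk measure $\rho(X)=\inf\{m:X\le m\}$ has the Fatou property, and $\rho(1_N)=1\neq0=\rho(0)$. So it is not representable over $sca$, and 3 fails.

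**The last assertion.** If $ca=sca$, then $\mathcal P\subset sca$, so 1 and 3 hold. Conversely, every probability $Q\in ca$ is a risk measure representable over $ca$. If it has the Fatou property, then by linearity it is order continuous, hence supported. ∎

**Examples.** In both examples $\mathcal P$ is the set of all Dirac measures. The model is then of class (S), with $\widehat L=\ell^\infty(\Omega)$.

(i) On $[0,1]$ with its Borel sets, $L$ is not complete, yet statement 3 holds.

(ii) On $\omega_1\times\{0,1\}$, let $\mathcal F$ consist of the sets whose two sections have countable symmetric difference. A finite measure $\mu$ vanishing on singletons induces such a measure $J\mapsto\mu(J\times\{0,1\})$ on all subsets of $\omega_1$. This measure is zero by Ulam's theorem. Hence $ca=sca=\ell^1(\Omega)$, and the Fatou property is equivalent to representability over $ca$. But $L\ne ca^*$, because $\omega_1\times\{0\}\notin\mathcal F$.

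## 4. Proof of Theorem B

If $L$ is complete, then $L=E^*$ and the Krein–Šmulian theorem applies. For the converse we use the following criterion. The competing weights $2^n$ and $4^n$ in its proof follow an idea used for Orlicz spaces in [GLX].

**Lemma 2.** *Assume class (S). For $a$ in a nonempty set $A$, let $v_a$ be a supported probability, and let $u_a:L\to\mathbb R$ be concave, positively homogeneous and $\sigma$-upper semicontinuous. Suppose that:*

(i) *$\inf_a u_a(X)\le0$ for every $X\in L$;*

(ii) *there is $Z\in\widehat L$ that, for every $M>0$, lies in the weak\* closure of*
$$W_M=\{X\in L:\ (u_a(X),v_a(X))\in\{(1,0),(0,M)\}\text{ for all }a\}.$$

*Then $\sigma$ does not have the Krein–Šmulian property.*

*Proof.* The set $H=\{X\in L:u_a(X)\ge0,\ v_a(X)\ge0\text{ for all }a\}$ is a $\sigma$-closed convex cone. The functions
$$g_n=\inf_a(u_a+4^{-n}v_a)$$
are concave, positively homogeneous and upper semicontinuous on $H$. By (i), $0\le g_n(X)\le4^{-n}\|X\|$ on $H$. So $\Phi=\sum_{n\ge1}2^ng_n$ converges uniformly on bounded subsets of $H$ and is upper semicontinuous on them.

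It follows that $C=\{X\in H:\Phi(X)\ge1\}$ is convex and has $\sigma$-closed intersection with every ball. Clearly $0\notin C$.

If $X\in W_{4^n}$, then $X\in H$ and $g_n(X)=1$, so $2^{-n}X\in C$. By (ii), the weak\* closure of $C$ in $\widehat L$ contains $2^{-n}Z$ for every $n$. It therefore contains $0$, and $C$ is not $\sigma$-closed. ∎

Now suppose $L\ne\widehat L$. Then $\lambda=|\Gamma|$ is infinite. Call an event, or its indicator, *large* if it has positive $Q_\gamma$-measure for $\lambda$ many $\gamma$. A union of two events that are not large is not large.

**Case 1: no large event has a large complement.** Partition $\Gamma=A\sqcup B$ with a bijection $s:A\to B$. Put
$$u_a=Q_a-Q_{s(a)},\qquad v_a=Q_{s(a)}.$$

Given $X\in L$, let $\ell=\inf\{t:\{X>t\}\text{ is not large}\}$, a real number. Let $\delta>0$. The event $\{X>\ell+\delta\}$ is not large. Neither is $\{X\le\ell-\delta\}$, because its complement is large. Hence $|Q_\gamma(X)-\ell|\le\delta$ for all but fewer than $\lambda$ indices $\gamma$. Since $|A|=\lambda$, some $a$ has $u_a(X)\le2\delta$. This proves (i).

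For finite $F\subset A$, the element
$$e_F+M(1-e_F-e_{s(F)})$$
belongs to $W_M$. This net is bounded, and each of its coordinates eventually equals that of $e_A$. So it converges weak\* to $e_A$, which proves (ii).

**Case 2: there is an indicator $b\in L$ such that $b$ and $1-b$ are both large.** Indicators span a norm dense subspace of $\widehat L$, so some indicator $h\in\widehat L$ is not in $L$. One of $hb$ and $h(1-b)$ is not in $L$. By symmetry we may assume $h\le b$.

Replace each $Q_\gamma$ by its conditionings on $b$ and on $1-b$, omitting those that are undefined. This does not change $E$ or $\widehat L$. Now $\Gamma=A\sqcup B$ with $b=e_A$ and $|A|=|B|=\lambda$. Choose a bijection $s:A\to B$, put $Z=2h-b$, and define
$$u_a(X)=\operatorname*{ess\,inf}_{Q_a}(ZX),\qquad v_a=Q_{s(a)}.$$
The functional $u_a$ is the infimum of the $\sigma$-continuous linear functionals $X\mapsto Q_a(fZX)$ over all $Q_a$-probability densities $f$. So it has the properties required in Lemma 2.

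If $u_a(X)>0$ for all $a$, then $X>0$ on $h$ and $X<0$ on $b-h$. This gives $h=b1_{\{X>0\}}\in L$, a contradiction. So (i) holds.

For finite $F\subset A$, the element
$$e_FZ+M(1-b-e_{s(F)})$$
belongs to $W_M$. As in Case 1, this net converges weak\* to $Z$. So (ii) holds.

In both cases Lemma 2 completes the proof. ∎

## 5. The principle $\mathrm{Med}(\kappa)$

Let $\Delta$ be the set of probability vectors in $\ell^1$. For $n\ge0$, let $\Delta_n$ consist of the finitely supported $t\in\Delta$ with $t_1=\dots=t_n=0$. Write $t\cdot x=\sum_k t_kx_k$. For nonempty $T\subset\Delta$ put
$$\omega_T(x)=\sup_{t,t'\in T}|t\cdot x-t'\cdot x|,\qquad x\in K.$$
This function is lower semicontinuous, takes values in $[0,2]$, and does not change when $T$ is replaced by its convex hull.

A *forward filter* is a proper filter $\mathfrak F$ on $\Delta_0$ containing every $\Delta_n$. It *converges under* a Borel probability $\nu$ on $K$ if
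$$\inf_{T\in\mathfrak F}\int\omega_T\,d\nu=0.$$
This property passes to finer filters.

**Definition.** $\mathrm{Med}(\kappa)$ asserts that for every set of at most $\kappa$ Borel probabilities on $K$, some forward filter converges under all of them.

**Proposition 3.** (a) *$\mathrm{Med}(\aleph_1)$ is true.*

(b) *For $\kappa\ge2^{\aleph_0}$, $\mathrm{Med}(\kappa)$ holds if and only if a medial limit exists.*

*Proof.* (a) This is Mokobodzki's recursion [Me]. Suppose a forward filter has a decreasing base $(T_k)_{k\in\mathbb N}$ of convex sets, and let $\nu$ be given. Choose $t^k\in T_k$ such that $\int(t^k\cdot x)^2d\nu$ is within $1/k$ of its infimum over $T_k$. These infima increase and are bounded, so the parallelogram law shows that $(t^k\cdot x)$ is Cauchy in $L^2(\nu)$.

After passing to a subsequence, it converges $\nu$-a.e., and still $t^k\in T_k$. The sets $\operatorname{conv}\{t^j:j\ge k\}\subset T_k$ generate a finer filter of the same kind, which converges under $\nu$.

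Start from $(\Delta_n)$ and treat the given measures in a recursion of length $\omega_1$. At countable limit stages take unions; these again have decreasing countable convex bases. The union of all the filters has the required property.

(b) There are $2^{\aleph_0}$ Borel probabilities on $K$. Suppose $\mathfrak F$ converges under all of them. Convergence under Dirac measures shows that $m(x)=\lim_{\mathfrak F}t\cdot x$ exists on $K$, and hence on $\ell^\infty$. The functional $m$ is linear and lies between $\liminf$ and $\limsup$. Moreover
$$|m(x)-t\cdot x|\le\omega_T(x)\qquad(x\in K,\ t\in T\in\mathfrak F).$$

Let $\nu$ have barycentre $\bar x$. Choose $T_k\in\mathfrak F$ with $\int\omega_{T_k}\,d(\nu+\delta_{\bar x})\le2^{-k}$, and choose $t^k\in T_k$. Then $t^k\cdot x\to m(x)$ for $\nu$-a.e. $x$ and for $x=\bar x$. So $m$ is $\nu$-measurable, and $\int m\,d\nu=\lim_k t^k\cdot\bar x=m(\bar x)$. Thus $m$ is a medial limit.

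Conversely, let $m$ be a medial limit. Call a nonempty compact $H\subset K$ *good* if $m|_H$ is continuous. Finite unions of good sets are good. For good $H$ and $\varepsilon>0$ put
$$T(H,n,\varepsilon)=\{t\in\Delta_n:\ |t\cdot x-m(x)|\le\varepsilon\text{ for all }x\in H\}.$$
This set is nonempty. Otherwise the Hahn–Banach theorem in $C(H)$ gives a signed measure $\eta$ on $H$ with
$$\int m\,d\eta>\sup_{k>n}\int x_k\,d\eta .$$
But (2) extends to signed measures by linearity, so $\int m\,d\eta\le\limsup_k\int x_k\,d\eta$, a contradiction.

The sets $T(H,n,\varepsilon)$ therefore form a base of a forward filter. Given $\nu$ and $\varepsilon$, Lusin's theorem provides a good $H$ with $\nu(H)>1-\varepsilon$. Then $\int\omega_{T(H,0,\varepsilon)}\,d\nu\le4\varepsilon$. ∎

## 6. Proofs of Theorem C and Corollary D

Write $\kappa=\kappa(\mathcal P)$ whenever the model is of class (S).

### Sufficiency

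Assume class (S), $L=\widehat L$ and $\mathrm{Med}(\kappa)$. Let $C$ be convex and order closed. Balls are order closed, so by the Krein–Šmulian theorem and scaling we may assume that $C$ lies in the unit ball. Let $X$ be in the $\sigma$-closure of $C$.

**Claim.** For every $F$ there is $Y\in C$ with $e_FY=e_FX$.

The claim gives $|Y-X|\le2(1-e_F)$, and hence $X\in C$ by (1).

To prove it, note that $e_FX$ lies in the weak closure of the convex set $e_FC$ in $L^1(Q_F)$. By Mazur's theorem there are $X_n\in C$ with $X_n\to X$ $Q_F$-a.e. Choose representatives with values in $[-1,1]$ and put $\xi=(X_n)_n:\Omega\to K$. Let $\nu_\gamma$ be the law of $\xi$ under $Q_\gamma$.

By $\mathrm{Med}(\kappa)$, some forward filter converges under every $\nu_\gamma$ for which $Q_\gamma$ is atomless. Refine it to an ultrafilter $\mathfrak F$. The remaining $\nu_\gamma$ are Dirac measures. The ultrafilter converges under these too, because bounded real functions converge along ultrafilters.

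For $T\in\mathfrak F$ define, pointwise,
$$U_T=\sup_{t\in T}t\cdot\xi,\qquad V_T=\inf_{t\in T}t\cdot\xi .$$
These are semicontinuous functions of $\xi$, so they belong to $L$. The elements $U_T-V_T=\omega_T(\xi)$ are downward directed, and they have infimum $0$ by Lemma 1(a).

By completeness, $Y=\inf_TU_T$ exists in $L$. For all $T,T'\in\mathfrak F$ we have $V_T\le U_{T'}$, since $T\cap T'\neq\emptyset$. Hence $V_T\le Y\le U_T$. For $t\in T$ we have $t\cdot\xi\in C$ and $|t\cdot\xi-Y|\le U_T-V_T$. So $Y\in C$ by (1).

Taking $T=\Delta_n$ gives $\inf_{k>n}X_k\le Y\le\sup_{k>n}X_k$ for every $n$. Thus $e_FY=e_FX$, which proves the claim.

### Necessity

Assume (G). The set $\{0\}$ is $\sigma$-closed, so $sca$ separates points and the model is of class (S).

A set whose intersections with balls are $\sigma$-closed is order closed, since an order convergent net is eventually bounded and is $\sigma$-convergent. So (G) implies the Krein–Šmulian property. By Theorem B, $L=\widehat L$.

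It remains to prove $\mathrm{Med}(\kappa)$. By Proposition 3(a) we may assume that $\kappa$ is infinite. Let $\mathcal M$ be a set of at most $\kappa$ Borel probabilities on $K$. Enlarge it to contain, for every $n$, the Dirac measure $\pi_n$ at the $n$-th unit vector.

*Step 1: a convex set that is not closed.* Choose distinct indices $\gamma(\nu)$, $\nu\in\mathcal M$, with $Q_{\gamma(\nu)}$ atomless. Choose random elements $\xi^\nu$ of $K$ with law $\nu$ under $Q_{\gamma(\nu)}$. Let $X_n\in\widehat L=L$ have coordinate $\xi^\nu_n$ at $\gamma(\nu)$, and coordinate $0$ at all other indices. Put
$$X_t=\sum_nt_nX_n,\qquad C=\{X_t:t\in\Delta\},\qquad q_n=Q_{\gamma(\pi_n)}.$$
Then $C$ is convex and $q_n(X_t)=t_n$. The bounded sequence $(X_k)$ has a weak\* cluster point. Every $q_n$ vanishes at that point, so it is not in $C$. Thus $C$ is not $\sigma$-closed.

By (G), $C$ is not order closed. So there are $X\notin C$ and a downward directed $D\subset L_+$ with infimum $0$ such that all the sets
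$$T_d=\{t\in\Delta:|X_t-X|\le d\},\qquad d\in D,$$
are nonempty. The supremum defining $\omega_{T_d}$ can be taken over a countable $\ell^1$-dense subset of $T_d$. Hence $\omega_{T_d}(\xi^\nu)\le2d$ holds $Q_{\gamma(\nu)}$-a.s. Lemma 1(a) gives
$$\inf_{d\in D}\int\omega_{T_d}\,d\nu=0\qquad(\nu\in\mathcal M).\tag{4}$$

*Step 2: some mass escapes to infinity.* Put $s_k=q_k(X)$. For $t\in T_d$ we have $|t_k-s_k|\le q_k(d)$, and $q_k(d)\downarrow0$ along $D$. So $s\ge0$ and $\theta:=1-\sum_ks_k\ge0$.

Let $t^{>N}$ be $t$ with its first $N$ entries replaced by zero. For $t\in T_d$,
$$\|(t-s)-t^{>N}\|_1\le\eta(d,N):=\sum_{k\le N}q_k(d)+\sum_{k>N}s_k.\tag{5}$$
The entries of $t-s$ sum to $\theta$, so also
$$\big|\,\|t^{>N}\|_1-\theta\,\big|\le\eta(d,N).\tag{6}$$
Given $d$ and $n$, we can make $\eta(d',N)$ arbitrarily small by first choosing $N\ge n$ and then choosing $d'\le d$ in $D$.

Suppose $\theta=0$. Then $s\in\Delta$, and (5) and (6) give $\|t-s\|_1\le2\eta(d',N)$ for $t\in T_{d'}$. Hence $|X-X_s|\le d+2\eta(d',N)$. It follows that $|X-X_s|\le d$ for all $d\in D$, so $X=X_s\in C$, a contradiction. Thus $\theta>0$.

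*Step 3: normalising the escaping mass.* For $\varepsilon>0$ put
$$R(d,n,\varepsilon)=\{w\in\Delta_n:\ \|w-(t-s)/\theta\|_1<\varepsilon\text{ for some }t\in T_d\}.$$
This set is nonempty. Indeed, choose $N\ge n$ and $d'\le d$ with $\eta=\eta(d',N)<\theta\min(1,\varepsilon/2)$, and take $t\in T_{d'}\subset T_d$. By (5) and (6), $t^{>N}\neq0$ and
$$\Big\|\frac{t^{>N}}{\|t^{>N}\|_1}-\frac{t-s}{\theta}\Big\|_1\le\frac{2\eta}{\theta}<\varepsilon .$$
The first vector is an $\ell^1$-limit of elements of $\Delta_n$, so some such element lies in $R(d,n,\varepsilon)$.

The sets $R(d,n,\varepsilon)$ are downward directed, so they form a base of a forward filter. Finally,
$$\omega_{R(d,n,\varepsilon)}\le\theta^{-1}\omega_{T_d}+2\varepsilon .$$
By (4), this filter converges under every $\nu\in\mathcal M$. This proves Theorem C. ∎

### Proof of Corollary D

Theorem C and Proposition 3 give 1 ⇒ 2.

In the model of statement 3, let $S_v$ be the Borel set of paths whose quadratic variation along the dyadic partitions of $[0,1]$ equals $v^2$. These sets are disjoint and $P_v(S_v)=1$, so $S_v$ is a support of $P_v$.

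Given uniformly bounded Borel functions $f_v$, the function equal to $f_v$ on each $S_v$ and to $0$ elsewhere is $\mathcal F$-measurable. So the model is of class (S) and complete, with $\kappa(\mathcal P)=2^{\aleph_0}$. This gives 2 ⇒ 3. Theorem C and Proposition 3(b) give 3 ⇒ 1.

Independence follows from the results of Mokobodzki and Larson stated in Section 1. ∎

## 7. Proof of Theorem E

We use the classical correspondence between bounded harmonic functions of a Markov chain and their boundary values. For a two-valued measure, the construction essentially gives the Boolean algebra of tree Prikry forcing, which suggested it. Prikry [Pr, Theorem 1] used the same hypothesis to obtain a non-normal measure on a hyperstonian algebra, that is, on an algebra of class (S).

**The model.** Let $\mu$ be a probability on all subsets of a set $I$ that vanishes on singletons. Let $\Omega=I^{\mathbb N}$. Let $\mathcal F_n$ consist of all sets depending only on the first $n$ coordinates, and let $\mathcal F$ be generated by $\bigcup_n\mathcal F_n$.

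For a finite sequence $s$ in $I$, write $|s|$ for its length, $[s]$ for its cylinder and $si$ for its extension by $i\in I$. For a bounded function $g$ on finite sequences put
$$\Pi g(s)=\int g(si)\,\mu(di).$$
This is defined for *every* bounded $g$, because $\mu$ measures all sets. Let $\mathcal H$ be the space of bounded $h$ with $\Pi h=h$, ordered pointwise.

For $A\in\mathcal F_n$, let $s\mapsto P_s(A)$ be the unique element of $\mathcal H$ that equals the value of $1_A$ on $[s]$ whenever $|s|\ge n$. It is obtained by backward recursion on $|s|$. Each $P_s$ is a finitely additive probability on $\bigcup_n\mathcal F_n$ with $P_s([s])=1$.

Countable additivity follows by Ionescu Tulcea's argument. Suppose the sets $A_k\in\bigcup_n\mathcal F_n$ decrease and $\inf_kP_s(A_k)>0$. By dominated convergence, $\inf_kP_{si}(A_k)>0$ for some $i$. Iterating produces $\omega\in\Omega$ with $P_{\omega|n}(A_k)>0$ for all $k$ and all $n\ge|s|$. Hence $\omega\in\bigcap_kA_k$.

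So $P_s$ extends to a probability on $\mathcal F$. Let $\mathcal P$ be the set of all $P_s$. By the monotone class theorem, $h_f(s)=P_s(f)$ defines a positive linear map $f\mapsto h_f$ from $L$ to $\mathcal H$.

**This map is an order isomorphism.** Suppose $h_f\ge0$, and let $A\in\mathcal F_n$. For $|s|\ge n$, the number $P_s(1_Af)$ is either $h_f(s)$ or $0$. Backward recursion gives $P_s(1_Af)\ge0$ for all $s$. This inequality extends to all $A\in\mathcal F$, so $f\ge0$ in $L$. In particular, the map is injective.

Given $h\in\mathcal H$, put $f_n(\omega)=h(\omega|n)$. Then $P_s(f_n)=h(s)$ for $|s|\le n$. For $A\in\mathcal F_n$, the number $P_s(1_A(f_{n+1}-f_n))$ vanishes when $|s|=n$, and hence also when $|s|<n$. So $(f_n)_{n\ge|s|}$ is a bounded $P_s$-martingale. By martingale convergence, $f=\limsup_nf_n$ satisfies $h_f=h$.

**$L$ is complete.** Let $g$ be the pointwise supremum of a nonempty family in $\mathcal H$ that is bounded above. Then $g$ is bounded and $g\le\Pi g$. The functions $\Pi^ng$ increase, and they lie below every upper bound of the family in $\mathcal H$. By monotone convergence their limit belongs to $\mathcal H$. It is the least upper bound.

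**No nonzero measure is supported.** Suppose $Q$ is a supported probability with support $S$. Then $S$ is nonpolar, so $P_s(S)>0$ for some $s$. Hence $\{i:P_{si}(S)>0\}$ has positive $\mu$-measure and is uncountable. The corresponding events $S\cap[si]$ are disjoint and nonpolar. By the definition of a support, each has positive $Q$-measure. This is impossible for uncountably many disjoint events, so $sca=\{0\}$.

The last assertion of Theorem E now follows from [LMS, Lemma 5.16]. ∎
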